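\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathbbol}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Prism}{{\mathbb\Delta}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\OK}{\mathcal O_K}

\title{Ordinary divided powers and prismatic crystals\\ on cyclotomic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fix a perfect field of characteristic $p$, with Witt ring $W$, and a primitive $p$th root of unity $\zeta$. We give a short proof of the theorem of Gros, Le Stum and Quir\'os that describes prismatic vector bundles on $W[\zeta]$, and their cohomology, by means of weakly nilpotent $\Prism$-connections. The proof rests on one computation in an ordinary divided power algebra. It covers all odd primes. For $p=2$, we show that the original statement is false, and we prove a corrected one by the same method.
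\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By a theorem of Bhargav Bhatt and Peter Scholze (\cite{BS23}, theorem 5.6), a lattice in a crystalline Galois representation of a $p$-adic field $K$ amounts to a prismatic vector bundle on $\OK$ with a frobenius structure. One would therefore like to describe the category $\mathrm{Vect}(\OK,\mathcal O_\Prism)$ of prismatic vector bundles by linear algebra. Michel Gros, Bernard Le Stum and Adolfo Quir\'os gave such a description in \cite{GLQ23} for $\OK=W[\zeta]$, where $W$ is the Witt ring of a perfect field $k$ of characteristic $p$ and $\zeta$ is a primitive $p$th root of unity.

Set $R:=W[[q-1]]$ and $(p)_q:=1+q+\cdots+q^{p-1}$, so that $\OK=R/(p)_q$. A \emph{$\Prism$-connection} on a finite free $R$-module $M$ is given by a $W$-linear map $\partial:M\to M$ such that
\begin{equation}\label{conn}
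\forall s\in M,\quad \partial(qs)=(p)_q\,s+q^{p+1}\partial(s).
\end{equation}
For odd $p$, it is \emph{weakly nilpotent} if $\partial$ is nilpotent modulo $(p,q-1)$. For $p=2$, one asks this of $\partial^2-\partial$. The weakly nilpotent pairs $(M,\partial)$ form a category $\nabla^{\mathrm{wn}}_\Prism(R)$. Our purpose is to give a short proof of the following result (\cite{GLQ23}, theorem 7.12):

\medskip\noindent\textbf{Theorem} (see theorem \ref{main}).
\textit{If $p$ is odd, then evaluation on the prism $(R,(p)_q)$ is an equivalence
\[
\mathrm{Vect}(\OK,\mathcal O_\Prism)\simeq\nabla^{\mathrm{wn}}_\Prism(R),\quad E\mapsto(M,\partial),
\]
and there is a natural isomorphism $\mathrm R\Gamma(\mathcal O_{K\Prism},E)\simeq[M\overset{\partial}{\longrightarrow}M]$.}
\medskip

The statement in \cite{GLQ23} also includes $p=2$, but it is false in that case: the functor is fully faithful without being essentially surjective, and there is no natural isomorphism on cohomology (proposition \ref{false}). We replace it by theorem \ref{two}, which classifies prismatic vector bundles for $p=2$ and computes their cohomology with another two-term complex.

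Here is the idea of the proof. Let $\gamma$ be the automorphism $q\mapsto q^{p+1}$ of $R$. On the coproduct of $R$ with itself in the category of prisms, let $\gamma$ act through the second factor, and consider $\partial=(\gamma-1)/(q^2-q)$. The theorem follows formally once one can solve linear equations in $\partial$ over this ring, and by Nakayama's lemma it is enough to do so modulo $(p,q-1)$. We may therefore replace the first factor with the crystalline prism $(W,p)$. The coproduct then becomes the completed divided power algebra on $t=\log(q)/p$. Since $\gamma(t)=(p+1)t$, we find for odd $p$ that
\[
\partial(t^{[n]})=\frac{pt}{q^2-q}\cdot\frac{(p+1)^n-1}{pn}\;t^{[n-1]}\equiv t^{[n-1]}\mod p.
\]
Thus $\partial$ reduces to $\mathrm d/\mathrm dt$, and the equations are solved by the exponential of a nilpotent matrix.

We know of two earlier proofs. The original one (\cite{GLQ23}, sections 1--7) starts from an explicit basis of the whole coproduct, made of twisted divided powers, and goes through a calculus of hyperstratifications and differential operators. Zeyu Liu (\cite{Liu25}, theorem 1.0.2) works with the derived category of the prismatization stack, and also treats complexes and higher roots of unity. The proof below needs no basis of the coproduct, no cocycle computation, no stack and no prior knowledge of Hodge--Tate crystals. It uses no result of these two articles, and its only inputs are four general facts on prisms and $\delta$-rings, stated in section \ref{envelopes}.

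Several ideas come from earlier work. Recovering a crystal as the kernel of a linearized operator, by means of a Poincar\'e lemma, is the classical method followed in \cite{GLQ23}. The triviality of $\gamma$ at $q=1$ is exploited by Bhatt and Lurie in \cite{BL22}, section 3.8. Closest to our argument is the work of Abhinandan on Wach modules, itself inspired by Morrow and Tsuji (\cite{MT20}). Over an unramified base and in the presence of a frobenius, he builds a stratification from invariants over the fibre at $q=1$ of the coproduct, which he describes with divided powers (\cite{Abh24}, theorem 1.6). When $p=2$, we follow him in descending first along $q\mapsto q^{-1}$. The cohomological obstruction at $p=2$ was observed for Hodge--Tate crystals in \cite{GLQ23} (example 3 after proposition 9.8) and in \cite{Liu25} (remark 1.0.3). Finally, we compare cohomologies with a double complex in the manner of \cite{BdJ11}.

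Section \ref{derivations} rewrites $\Prism$-connections in terms of $\gamma$. Section \ref{envelopes} introduces the coproducts and computes the crystalline one. Section \ref{horizontal} proves the Poincar\'e lemma, and section \ref{bundles} deduces the theorem. Section \ref{dyadic}, which is not needed for odd primes, deals with $p=2$.

\subsection*{Notations}

We denote by $\m:=(p,q-1)=((p)_q,q-1)$ the maximal ideal of $R$ and set $X_k:=X/\m X$ for an $R$-module $X$. The $\m$-adic and $(p,(p)_q)$-adic topologies coincide, and complete means separated and complete. We write $A\langle t\rangle$ for the divided power algebra over a ring $A$, with basis $(t^{[n]})_{n\in\mathbb N}$, and $\mathrm d/\mathrm dt$ for the $A$-linear derivation $t^{[n]}\mapsto t^{[n-1]}$.

\section{Absolute derivations}\label{derivations}

We collect here the small amount of linear algebra that is needed. The prime $p$ is arbitrary until further notice.

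\begin{dfn}
An $R$-module $X$ is \emph{topologically free} if it is $\m$-adically complete and $X/\m^nX$ is flat over $R/\m^n$ for all $n$.
\end{dfn}

A flat module over an artinian local ring is free on any lifting of a basis of its reduction. Hence any lifting $(x_i)$ of a basis of $X_k$ is a \emph{topological basis}: each element of $X$ is uniquely a sum $\sum a_ix_i$ with $a_i\to0$ in $R$. In particular, $X\simeq V[[q-1]]$ for some $p$-adically complete torsion free $W$-module $V$.

\begin{lem}\label{nak}
Let $X$ be topologically free and let $u:X\to X$ be an $R$-linear map whose reduction $u_k$ is surjective.
\begin{enumerate}
\item The map $u$ is surjective, and every element of $\ker u_k$ lifts to $\ker u$.
\item If $Y$ is topologically free, then a linear map $Y\to\ker u$ that induces a bijection $Y_k\simeq\ker u_k$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
Surjectivity follows from completeness, and choosing preimages of a topological basis gives a linear section of $u$. Therefore $\ker u$ is a direct summand of $X$, it is topologically free, and $(\ker u)_k=\ker u_k$. In the second assertion, a topological basis of $Y$ is then sent to a topological basis of $\ker u$.
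\end{proof}

Recall that $\gamma$ is the continuous automorphism of the $W$-algebra $R$ with $\gamma(q)=q^{p+1}$.

\begin{dfn}
A \emph{$\nabla$-module} is a topologically free $R$-module $X$ with a $\gamma$-semilinear endomorphism, still written $\gamma$, that is the identity modulo $q-1$. We then set
\[
\partial:=\frac{\gamma-1}{q^2-q}:X\to X,
\]
and call an element \emph{horizontal} if it is fixed by $\gamma$, or equivalently killed by $\partial$.
\end{dfn}

A finite free $\nabla$-module is the same thing as a finite free module $M$ with a $\Prism$-connection. Indeed, since $q+(q^2-q)(p)_q=q^{p+1}$, condition \eqref{conn} says that the $W$-linear map $\gamma:=1+(q^2-q)\partial$ satisfies $\gamma(qs)=q^{p+1}\gamma(s)$. Such a map preserves each $(q-1)^nM$, and is semilinear by continuity.

On any $\nabla$-module $X$ we have $\partial((q-1)x)=(p)_qx+(q^{p+1}-1)\partial(x)\in\m X$, so that $\partial$ induces a $k$-linear endomorphism of $X_k$. If $M$ is a finite free $\nabla$-module, then $X\otimes_RM$ is a $\nabla$-module for $\gamma\otimes\gamma$, and
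\[
\partial(x\otimes s)=\partial x\otimes s+x\otimes\partial s+(q^2-q)\,\partial x\otimes\partial s.
\]
It follows that
\begin{equation}\label{leibniz}
\partial=\partial\otimes1+1\otimes\partial\quad\text{on}\quad(X\otimes_RM)_k=X_k\otimes_kM_k.
\end{equation}

\section{Prismatic envelopes}\label{envelopes}

We now introduce the coproduct of $R$ with another prism, and compute it in one case.

By a \emph{prism} we mean a bounded prism $(B,J)$ together with a ring map $\OK\to B/J$. Morphisms are written in the direction of rings. Two examples are $(R,(p)_q)$, with $\delta(q)=0$, and $(W,p)$, with $\zeta\mapsto1$. Since $\zeta^{p+1}=\zeta$, the map $\gamma$ is an automorphism of the prism $R$. The morphism $R\to W$, $q\mapsto1$, is invariant under $\gamma$.

We shall use the following general facts.
\begin{enumerate}
\item[(P1)] A prism $(B,J)$ is $(p,J)$-adically complete, and the ideal of any prism over $B$ is generated by $J$ (\cite{BS22}, lemmas 3.5 and 3.7).
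\item[(P2)] Given $z\in B$, there is a universal prism $C$ over $B$ with an element $x$ such that $\delta(x)=0$ and $x\equiv z\bmod JC$. It is $(p,J)$-completely flat over $B$, and its formation commutes with completed base change in $B$ (\cite{BS22}, proposition 3.13, for the completion of $B[x]$ and the ideal $(J,x-z)$).
\item[(P3)] Finite projective modules descend along completely faithfully flat morphisms of prisms. A prismatic vector bundle is thus a \emph{crystal}, meaning here a functor $B\mapsto E(B)$, with $E(B)$ a finite projective $B$-module, such that $B'\otimes_BE(B)\simeq E(B')$ for all $B\to B'$ (\cite{BS23}, proposition 2.7). It has no higher cohomology on any prism (\cite{BS22}, corollary 3.12).
\item[(P4)] If $A$ is a $p$-torsion free $\delta$-ring over $\mathbb Z_{(p)}$ and $x\in A$ satisfies $x^p\in pA$, then $x^n/n!\in A$ for all $n$ (\cite{BS22}, lemma 2.35).
\end{enumerate}

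The next statement is proved as for Breuil--Kisin prisms (\cite{BS23}, example 2.6):

\begin{prop}\label{coprod}
For any prism $B$, the coproduct $P(B):=B\amalg R$ exists. It is completely faithfully flat over $B$ and commutes with completed base change in $B$.
\end{prop}

\begin{proof}
Since $W$ is formally \'etale over $\mathbb Z_p$, for any prism $(C,J)$ the map $W\to C/J$ lifts uniquely to $C$, and the lifting is a $\delta$-map. As $R$ is the $(p,(p)_q)$-adic completion of $W[q]$, a morphism $R\to C$ is then the same thing as a lifting $x\in C$ of $\zeta$ with $\delta(x)=0$. Everything except faithfulness now follows from (P2), with $z$ a lifting of $\zeta$.

Let $B\to\kappa$ be a map to a perfect field that kills $p$ and the ideal of $B$. By the universal property of Witt vectors, it lifts to a morphism of prisms $B\to(W(\kappa),p)$. This extends to $P(B)$ by $x\mapsto1$, because $\zeta=1$ in $\kappa$. Hence $\mathrm{Spf}(P(B))\to\mathrm{Spf}(B)$ is surjective.
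\end{proof}

Let $R^{(n)}$ be the coproduct of $n+1$ copies of $R$, so that $R^{(n+1)}=P(R^{(n)})$. We denote by $\mathcal C$ the full subcategory of prisms whose objects are the $R^{(n)}$.

\begin{cor}\label{cech}
Restriction is an equivalence between prismatic vector bundles and crystals on $\mathcal C$. The cohomology of a vector bundle $E$ is computed by the cosimplicial module $E(R^{(\bullet)})$.
\end{cor}

\begin{proof}
By proposition \ref{coprod}, $R$ covers the final object of the topos. By (P3), vector bundles are therefore equivalent to finite projective $R$-modules with a descent datum over $R^{(1)}$, and their cohomology is that of the \v Cech complex. Crystals on $\mathcal C$ are equivalent to the same descent data for formal reasons, since every object of $\mathcal C$ receives a morphism from $R$.
\end{proof}

By transitivity of flatness, $R^{(n)}$ is topologically free over its first factor $R$, and by symmetry over each factor. For $B\in\mathcal C$, the ring $P(B)$ thus carries two structures of topologically free $R$-module that we shall use. The \emph{left} structure comes from the first factor of $B$. The \emph{right} structure comes from the last factor $R\to P(B)$, and the letter $q$ in $P(B)$ always refers to that factor. Both structures give the same ideal $\m P(B)$: by (P1), it is the inverse image of the ideal $(\zeta-1)$ of $P(B)/(p)_q$. The notation $P(B)_k$ is therefore unambiguous.

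For any prism $B$, we let $\gamma$ act on $P(B)$ as $\Id_B\amalg\gamma$. The only coproduct that we need to know explicitly is the following one:

\begin{prop}\label{fibre}
Let $D$ be the $p$-adic completion of $W\langle t\rangle$. There is an isomorphism of $W$-algebras $P(W)\simeq D$ under which $q=\exp(pt)$ and $t=\log(q)/p$. In particular, $\gamma(t)=(p+1)t$.
\end{prop}

\begin{proof}
Since $(t^{[n]})^p\in pD$ for $n>0$, the formula $\phi(t^{[n]})=p^nt^{[n]}$ extends the frobenius of $W$ to a lifting of frobenius on $D$. Thus $(D,p)$ is a prism over $W$. The element $x:=\exp(pt)=\sum p^nt^{[n]}$ satisfies $x\equiv1\bmod p$ and $\phi(x)=x^p$. It defines a morphism $a:P(W)\to D$ with $a(q)=x$.

Conversely, $P(W)$ is $p$-adically complete and $p$-torsion free, and we may write $q=1+p\omega$. From $1+p\phi(\omega)=(1+p\omega)^p\equiv1\bmod p^2$, we get $\omega^p\equiv\phi(\omega)\equiv0\bmod p$. By (P4), every multiple of $\omega$ has divided powers. This applies to
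\[
\tau:=\frac{\log(q)}p=\omega\sum_{n\geq0}\frac{(-p)^n}{n+1}\,\omega^n,
\]
and we obtain a map of $W$-algebras $b:D\to P(W)$, $t^{[n]}\mapsto\tau^n/n!$. It is a morphism of prisms because $\phi(\tau)=\log(q^p)/p=p\tau$.

The $n$th divided powers of $q-1=p\omega$ and of $pt$ are divisible by $p^n$. The formal identities between $\exp$ and $\log$ may therefore be evaluated at these elements, even for $p=2$, and they give $ba(q)=q$ and $ab(t)=t$. Hence $ba=\Id$ by the universal property, and $ab=\Id$ because $D$ is torsion free and complete.
\end{proof}

\section{Horizontal sections}\label{horizontal}

We now define $\partial$ on $P(B)$, compute its reduction and solve the resulting equations. Throughout this section, $B$ is an object of $\mathcal C$.

\begin{lem}\label{trivial}
For its right structure, $P(B)$ is a $\nabla$-module.
\end{lem}

\begin{proof}
Since $P(B)$ is topologically free, $C:=P(B)/(q-1)$ is $p$-adically complete and $p$-torsion free. It inherits a lifting of frobenius because $\phi(q-1)=(p)_q(q-1)$, and $(p)_q=p$ in $C$. Thus $(C,p)$ is a prism and the projection $\pi:P(B)\to C$ is a morphism. The morphisms $\pi\circ\gamma$ and $\pi$ agree on $B$ and on $R$, so they are equal.
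\end{proof}

Since $\gamma$ fixes $B$, the operator $\partial$ on $P(B)$ is $B$-linear. It commutes with the maps $P(B)\to P(B')$ induced by morphisms of $\mathcal C$, because these preserve $q$ and commute with $\gamma$.

\begin{prop}\label{reduction}
There is an isomorphism of $B_k$-algebras $P(B)_k\simeq B_k\langle t\rangle$ such that, for all $n>0$,
\[
\partial(t^{[n]})=\begin{cases}t^{[n-1]}&\text{if $p$ is odd},\\ n(1+t)\,t^{[n-1]}&\text{if $p=2$}.\end{cases}
\]
\end{prop}

\begin{proof}
We first compute in $D$, which is a domain since it embeds in $W[1/p][[t]]$. We have $q-1=ptu$ and $(p+1)^n-1=pnc_n$, with
\[
u:=\sum_{j\geq0}\frac{p^j}{j+1}\,t^{[j]}\quad\text{and}\quad c_n:=\sum_{j\geq0}\frac{p^j}{j+1}\binom{n-1}j.
\]
For $j>0$, the number $p^j/(j+1)$ is divisible by $p$, except when $p=2$ and $j=1$. Modulo $p$, we thus have $u\equiv c_n\equiv1$ if $p$ is odd, and $u\equiv1+t$, $u^2\equiv1$, $c_n\equiv n$ if $p=2$. In both cases $u$ is a unit and $q\equiv1$. Since $\gamma(t^{[n]})=(p+1)^nt^{[n]}$, the operator $\partial=(\gamma-1)/(q^2-q)$ is defined on $D$ and
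\[
\partial(t^{[n]})=\frac{c_n}{qu}\,t^{[n-1]}.
\]
This gives the formulas in $D/p=k\langle t\rangle$.

Now, base change along $R\to W$ and along the first factor $R\to B$ provides isomorphisms
\[
P(R)_k\simeq D/p\quad\text{and}\quad B_k\otimes_kP(R)_k\simeq P(B)_k.
\]
They are compatible with $\partial$, because the maps $P(R)\to D$ and $P(R)\to P(B)$ preserve $q$ and commute with $\gamma$.
\end{proof}

If $M$ is a finite free $\nabla$-module, then $P(B)\otimes_RM$ is always formed with the right structure. It is a $\nabla$-module on which $\partial$ is $B$-linear.

\begin{prop}[Poincar\'e lemma]\label{poincare}
Assume that $p$ is odd.
\begin{enumerate}
\item The sequence $0\to B\to P(B)\overset{\partial}{\to}P(B)\to0$ is exact.
\item If $M$ is a finite free weakly nilpotent $\nabla$-module, then the $P(B)$-module $X:=P(B)\otimes_RM$ has a basis of horizontal elements.
\end{enumerate}
\end{prop}

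\begin{proof}
For the left structure, all these modules are topologically free and $\partial$ is $R$-linear, so that lemma \ref{nak} is available. The first assertion follows, since $\mathrm d/\mathrm dt$ is surjective on $B_k\langle t\rangle$ with kernel $B_k$.

By \eqref{leibniz}, $\partial$ acts on $X_k=B_k\langle t\rangle\otimes_kM_k$ as $\mathrm d/\mathrm dt\otimes1+1\otimes\partial$. Choose a basis $(e_i)$ of $M_k$ and set
\[
f_i:=\sum_{n\geq0}(-1)^nt^{[n]}\otimes\partial^n(e_i).
\]
Since $\partial$ is nilpotent on $M_k$, these sums are finite, and the $f_i$ are obtained from the $1\otimes e_i$ by a unipotent matrix. They form a basis of $X_k$ over $B_k\langle t\rangle$, and $\partial(f_i)=0$. In this basis $\partial$ acts as $\mathrm d/\mathrm dt$ on each coordinate, so it is surjective on $X_k$. By lemma \ref{nak}, the $f_i$ lift to horizontal elements of $X$. These form a basis because $P(B)$ is $\m$-adically complete.
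\end{proof}

\section{Application to prismatic vector bundles}\label{bundles}

What remains is formal. We first describe the functor, for any $p$.

Let $E$ be a prismatic vector bundle. The module $M:=E(R)$ is finite free, and $\gamma$ acts on it by functoriality. It acts trivially on $M/(q-1)M=E(W)$, because $R\to W$ is invariant under $\gamma$. Hence $M$ is a $\nabla$-module. For $B\in\mathcal C$, the crystal property gives natural $P(B)$-linear isomorphisms
\begin{equation}\label{compare}
E(B)\otimes_BP(B)\simeq E(P(B))\simeq P(B)\otimes_RM.
\end{equation}
The endomorphism of the middle term induced by $\Id_B\amalg\gamma$ corresponds to $1\otimes\gamma$ on the left and to $\gamma\otimes\gamma$ on the right. Consequently, $1\otimes\partial$ on the left corresponds to $\partial$ on the right.

\begin{thm}\label{main}
Let $W$ be the Witt ring of a perfect field of odd characteristic $p$ and $\OK=W[\zeta]$. Then $E\mapsto M:=E(R)$ is an equivalence from $\mathrm{Vect}(\OK,\mathcal O_\Prism)$ to $\nabla^{\mathrm{wn}}_\Prism(R)$, and there is a natural isomorphism
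\[
\mathrm R\Gamma(\mathcal O_{K\Prism},E)\simeq[M\overset{\partial}{\longrightarrow}M].
\]
\end{thm}

\begin{proof}
Let us first check that $M$ is weakly nilpotent. Reduce \eqref{compare} modulo $\m$. On the left, each element is killed by a power of $1\otimes\mathrm d/\mathrm dt$. Hence $\partial$ is nilpotent on the stable finite dimensional subspace $1\otimes M_k$ of the right hand side.

Conversely, let $M$ be any object of $\nabla^{\mathrm{wn}}_\Prism(R)$. For $B\in\mathcal C$, let $F_M(B)$ be the $B$-module of horizontal elements of $P(B)\otimes_RM$. This is functorial in $B$ and $M$. By proposition \ref{poincare}, there is a horizontal basis $(f_i)$, and $F_M(B)=\bigoplus Bf_i$ because $\partial(\sum x_if_i)=\sum\partial(x_i)f_i$. A morphism of $\mathcal C$ carries a horizontal basis to a horizontal basis. Therefore $F_M$ is a crystal on $\mathcal C$, that is, a vector bundle (corollary \ref{cech}).

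If $M=E(R)$, then \eqref{compare} and the first assertion of proposition \ref{poincare} give exact sequences
\begin{equation}\label{resolution}
0\longrightarrow E(B)\longrightarrow P(B)\otimes_RM\overset{\partial}{\longrightarrow}P(B)\otimes_RM\longrightarrow0,
\end{equation}
natural in $E$ and in $B\in\mathcal C$. In particular, $E\simeq F_M$.

In the other direction, let $e:P(R)=R\amalg R\to R$ be the codiagonal. The map $e\otimes1:P(R)\otimes_RM\to M$ sends a basis to a basis, so it restricts to a natural $R$-linear isomorphism $F_M(R)\simeq M$. By functoriality, $\gamma$ acts on $F_M(R)$ as $(\gamma\amalg\Id)\otimes1$. Since $(\Id\amalg\gamma)\otimes\gamma$ is the identity on $F_M(R)$, this action is also $(\gamma\amalg\gamma)\otimes\gamma$. As $e\circ(\gamma\amalg\gamma)=\gamma\circ e$, our isomorphism commutes with $\gamma$. This proves the equivalence.

Finally, take $B=R^{(\bullet)}$ in \eqref{resolution}. By corollary \ref{cech}, the cohomology of $E$ is computed by the total complex of
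\[
P(R^{(\bullet)})\otimes_RM\overset{\partial}{\longrightarrow}P(R^{(\bullet)})\otimes_RM.
\]
Now $P(R^{(\bullet)})=R^{(\bullet)}\amalg R$ is the \v Cech nerve of the last factor $R\to P(R)$, and this morphism has the retraction $e$. The augmentation $M\to P(R^{(\bullet)})\otimes_RM$, $s\mapsto1\otimes s$, is therefore a homotopy equivalence. It commutes with $\partial$, and so induces a quasi-isomorphism from $[M\overset{\partial}{\to}M]$ to the total complex.
\end{proof}

\begin{rmk}
For every $p$, our functor is the one of \cite{GLQ23}. There, $\partial(s)$ is defined as the coefficient of $\omega$ in the expansion in twisted divided powers of the image of $1\otimes s$ under \eqref{compare}, for $B=R$. The morphism $(\Id,\gamma):P(R)\to R$ sends their $\omega$ to $q^2-q$ and kills its higher twisted divided powers. It therefore turns this expansion into $\gamma(s)=s+(q^2-q)\partial(s)$.
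\end{rmk}

\section{The case \texorpdfstring{$p=2$}{p=2}}\label{dyadic}

We now correct the statement for the prime $2$, and then show that a correction is necessary.

We assume that $p=2$, so that $\zeta=-1$ and $\OK=W$. The prism $R$ has a second automorphism $\sigma:q\mapsto q^{-1}$, which commutes with $\gamma:q\mapsto q^3$ and leaves $R\to W$ invariant.

\begin{dfn}
A \emph{symmetric $\nabla$-module} is a $\nabla$-module with a $\sigma$-semilinear involution $\sigma$ that commutes with $\gamma$ and is the identity modulo $q-1$.
\end{dfn}

The arguments given for $\gamma$ in lemma \ref{trivial} and before theorem \ref{main} apply to $\sigma$ as well. Thus $P(B)$, for $B\in\mathcal C$, and $E(R)$, for a vector bundle $E$, are symmetric $\nabla$-modules.

\begin{lem}\label{operators}
On a symmetric $\nabla$-module $X$, the operators
\[
T:=\frac{\sigma-1}{q-1}\quad\text{and}\quad N:=\frac{\gamma+\sigma-2}{q+q^{-1}-2}
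\]
are well defined and preserve $\m X$. Moreover:
\begin{enumerate}
\item $T$ is a projector and $T=\partial$ on $X_k$. In particular, $\partial^2=\partial$ on $X_k$.
\item If $M$ is a finite free symmetric $\nabla$-module, then $N=N\otimes1+1\otimes N$ on $(X\otimes_RM)_k$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in X$, let $a$ and $b$ be the classes of $(\gamma-1)x$ and $(\sigma-1)x$ in $(q-1)X/(q-1)^2X$. On this torsion free $W$-module, $\gamma=3$ and $\sigma=-1$. The equality $(\sigma-1)a=(\gamma-1)b$ therefore gives $a+b=0$. Since $q+q^{-1}-2=q^{-1}(q-1)^2$, this shows that $N$ is defined. It also shows that $q\partial+T\equiv0$ modulo $q-1$, so that $T$ preserves $\m X$ and agrees with $\partial$ on $X_k$. From $\sigma^2=1$ we get $\sigma(Tx)=qTx$, that is, $T^2=T$.

On $X\otimes_RM$, we have
\[
N(x\otimes s)=Nx\otimes s+x\otimes Ns+q^3\,\partial x\otimes\partial s+q\,Tx\otimes Ts,
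\]
and the last two terms cancel modulo $\m$. Taking $M=R$ and $s=q-1$, for which $Ns=(q+1)^2\in\m$, we see that $N$ preserves $\m X$. The last assertion follows from the same formula.
\end{proof}

The next statement takes the place of proposition \ref{poincare}:

\begin{prop}\label{poincare2}
Let $B\in\mathcal C$. Then $N=(\mathrm d/\mathrm dt)^2$ on $P(B)_k=B_k\langle t\rangle$. Moreover:
\begin{enumerate}
\item The sequence $0\to B\to P(B)\xrightarrow{\partial+N}P(B)\to0$ is exact. In particular, $B$ is the subring of $P(B)$ fixed by $\gamma$ and $\sigma$.
\item If $M$ is a finite free symmetric $\nabla$-module and $N$ is nilpotent on $M_k$, then the $P(B)$-module $X:=P(B)\otimes_RM$ has a basis fixed by $\gamma$ and $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
As in proposition \ref{reduction}, it is enough to compute $N$ in $D$, where $\sigma(t)=-t$. We find $N(1)=N(t)=0$ and, for $n\geq2$,
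\[
N(t^{[n]})=\frac q{u^2}\cdot\frac{3^n+(-1)^n-2}{4n(n-1)}\;t^{[n-2]}.
\]
Let $m$ be the even number among $n$ and $n-1$. The numerator is $3^m-1$ or $3(3^m-1)$, and so has valuation $v_2(m)+2$, like the denominator. Hence $N(t^{[n]})\equiv t^{[n-2]}$ modulo $2$.

Let $A$ be the subring $\bigoplus_nB_kt^{[2n]}$. Then $B_k\langle t\rangle=A\oplus(1+t)A$, both summands are stable under $N$, and $\partial$ is the projector onto the second one by proposition \ref{reduction}. On $A$, the operator $\partial+N=N$ is surjective with kernel $B_k$. On $(1+t)A$, the operator $\partial+N=1+N$ is bijective because $N$ is locally nilpotent. Lemma \ref{nak} gives the first assertion.

For the second one, we use the left structure. The module $Y:=\ker T$ of $\sigma$-invariants is a direct summand of $X$, hence topologically free. It is stable under $N$ because $N$ commutes with $\sigma$. If $M_0$ and $M_1$ denote the kernel and image of the projector $\partial$ on $M_k$, then lemma \ref{operators} and \eqref{leibniz} give
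\[
Y_k=\ker(\partial:X_k\to X_k)=(A\otimes_kM_0)\oplus((1+t)A\otimes_kM_1).
\]
Applying $N$ to $1\otimes M_0$ and to $(1+t)\otimes M_1$, we see that $N$ preserves $M_0$ and $M_1$. Choose a basis $(e_i)$ of $M_k$ with $e_i\in M_{\epsilon_i}$ and set
\[
f_i:=\sum_{n\geq0}(1+t)^{\epsilon_i}t^{[2n]}\otimes N^n(e_i).
\]
These elements are killed by $N$. Since $N$ is nilpotent on $M_k$, they form a basis of $Y_k$ over $A$ and of $X_k$ over $B_k\langle t\rangle$. As $(\mathrm d/\mathrm dt)^2$ is a derivation in characteristic $2$, we have $N(\sum a_if_i)=\sum N(a_i)f_i$ for $a_i\in A$, so that $N$ is surjective on $Y_k$. By lemma \ref{nak}, the $f_i$ lift to elements of $Y$ killed by $N$. These are fixed by $\sigma$ and $\gamma$, and they form a basis of $X$.
\end{proof}

\begin{thm}\label{two}
Let $W$ be the Witt ring of a perfect field of characteristic $2$. Then $E\mapsto M:=E(R)$ is an equivalence from $\mathrm{Vect}(W,\mathcal O_\Prism)$ to the category of finite free symmetric $\nabla$-modules such that $N$ is nilpotent on $M_k$, and there is a natural isomorphism
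\[
\mathrm R\Gamma(W_\Prism,E)\simeq[M\xrightarrow{\ \partial+N\ }M].
\]
\end{thm}

\begin{proof}
The isomorphisms \eqref{compare} are compatible with $\sigma$ as they are with $\gamma$, hence with $N$. Since $(\mathrm d/\mathrm dt)^2$ is locally nilpotent, $N$ is nilpotent on $E(R)_k$. Conversely, let $F_M(B)$ be the submodule of $P(B)\otimes_RM$ fixed by $\gamma$ and $\sigma$. By proposition \ref{poincare2}, there is an invariant basis, and any such basis is a $B$-basis of $F_M(B)$. Thus $F_M$ is a crystal on $\mathcal C$. The same proposition gives \eqref{resolution} with $\partial+N$ in place of $\partial$. The rest of the proof of theorem \ref{main} now applies without change, the isomorphism $F_M(R)\simeq M$ commuting with $\sigma$ for the same reason as with $\gamma$.
\end{proof}

We can now say what remains of the original statement:

\begin{prop}\label{false}
For $p=2$, evaluation on $R$ is a fully faithful functor $\mathrm{Vect}(W,\mathcal O_\Prism)\to\nabla^{\mathrm{wn}}_\Prism(R)$. It is not essentially surjective, and the functors $\mathrm H^1(W_\Prism,E)$ and $E(R)/\partial E(R)$ are not isomorphic.
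\end{prop}

\begin{proof}
By lemma \ref{operators}, $\partial^2-\partial$ is zero on $E(R)_k$, so that $E(R)$ is weakly nilpotent. On the other hand, consider $M=Re_1\oplus Re_2$ with $\partial(e_1)=0$ and $\partial(e_2)=e_1$. Here $\partial^2-\partial$ is nilpotent but not zero on $M_k$. This weakly nilpotent module does not come from a vector bundle.

For full faithfulness, it is enough by theorem \ref{two} to show that a linear map $f:M\to M'$ of finite free symmetric $\nabla$-modules that commutes with $\gamma$ also commutes with $\sigma$. The linear map $g:=\sigma f\sigma-f$ commutes with $\gamma$ and takes values in $(q-1)M'$. Suppose that it takes values in $(q-1)^nM'$ with $n\geq1$. Then the induced map $M/(q-1)M\to(q-1)^nM'/(q-1)^{n+1}M'$ vanishes, because $\gamma$ is $1$ on the source and $3^n$ on the target. Hence $g=0$ by induction.

Finally, let $I$ be the ideal sheaf of the prismatic site, so that $I^n(R)=(1+q)^nR$. On $I^2(R)/I^3(R)\simeq W$, we have $q=-1$, $\gamma=9$ and $\sigma=1$, whence $\partial=4$ and $\partial+N=2$. By theorem \ref{two}, the inclusion $I^3\to I^2$ induces on $\mathrm H^1(W_\Prism,-)$ a map with cokernel $W/2W$. The map that it induces on cokernels of $\partial$ has cokernel $W/4W$.
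\end{proof}

\begin{rmk}
The step of \cite{GLQ23} that fails for $p=2$ is the little Poincar\'e lemma (proposition 5.14 there). Their operator $L_\Prism$ is our $\partial$ on $P(R)$, whose reduction modulo $\m$ is a projector that kills $t^{[2]}$.
\end{rmk}

\end{document}
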